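# Knotted Legendrian surfaces without flow trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitroglou Rizell constructed Legendrian surfaces $L_{g,0},\dots,L_{g,g}\subset\mathbb R^5$ of genus $g$, each with $g+1$ Reeb chords. He proved that they are pairwise non-isotopic, and that only $L_{g,0}$ has a generating family or an augmentation over $\mathbb F_2$. We give a short proof of all three statements by working directly with the cone singularities of the fronts.

## 1. Introduction

The surface $L_{g,k}\subset J^1\mathbb R^2$ is the Legendrian connected sum of the standard sphere with $g-k$ standard tori and $k$ knotted tori. The front of each knotted torus contains a double cone.

**Theorem** (Dimitroglou Rizell [DR, Theorem 1.1]). *Let $g>0$.*

*(a) The surfaces $L_{g,0},\dots,L_{g,g}$ are pairwise not Legendrian isotopic.*

*(b) $L_{g,k}$ has a generating family if and only if $k=0$.*

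*(c) The Legendrian contact homology DGA of $L_{g,k}$ has an augmentation over $\mathbb F_2$ if and only if $k=0$.*

### Previous proofs

The original proof perturbs each cone into four cusp edges and four swallowtails. For (a) and (c), it enumerates Ekholm's flow trees [E] through this region and compares augmentation varieties. For (b), it analyses handle slides in the same region.

Rutherford and Sullivan treat cone points with their cellular DGA [RS1]. They recently computed the augmentation numbers of these surfaces by skein relations [RS3]. This route rests on the identification of the cellular DGA with Legendrian contact homology, which uses flow trees. Over fields larger than $\mathbb F_2$, which are needed for (a), it also uses results announced for a later paper.

For (a) there is also a route through sheaves. Nadler [N] found that the Clifford torus gives a pair of pants; see [Ki] for its spun front. Treumann and Zaslow [TZ] count sheaves by graph colourings. Casals and Zaslow [CZ] realise connected sums with the two tori by moves on Legendrian weaves, and Li [Li] applies this description to $L_{g,k}$. This route needs the weave calculus, satellites and flag moduli.

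### What is new

The contribution is the proof. We keep the original front and use one observation: over the vertex of a cone, the surface is a single circle.

- For (a), simple sheaves are just rank one local systems on a planar domain, with nontrivial monodromy around each cone. Over $\mathbb F_3$ there are $2^{g-k}$ of them.
- For (b), the circle is a Morse–Bott critical set with nothing to cancel it.
- For (c), the circle prevents us from unlinking the surface from a cotangent fibre if an augmentation exists. The only holomorphic curves we have to find are two lunes in a cylinder.

We use no resolution of the cone, flow trees, cellular DGA, weaves, handle slides, orientations or group-ring coefficients. The inputs are the basic invariance theorems and textbook facts, stated where they are used. No lemma of [DR] is used.

Several ideas are borrowed. Counting simple sheaves comes from [STZ, TZ]. The circle-fibred generating family of the cone, and linking with a fibre, appear in [DR]; compare also the fibre homology of [RS2]. The two lunes are the simplest case of Poźniak's theorem [P]. Confining small discs to a thin neck comes from [EES1].

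## 2. The surfaces

Use coordinates $(x,y,z)\in\mathbb R^2\times\mathbb R^2\times\mathbb R$ and the contact form $dz-y\cdot dx$. Let $\Omega\subset\mathbb R^2$ be a smooth closed disc with $g-k$ holes. Choose interior points $v_1,\dots,v_k$ and put
$$U=\operatorname{int}\Omega\setminus\{v_1,\dots,v_k\}.$$
Let $h:\mathbb R^2\to[0,\infty)$ be smooth and positive on $U$ and zero elsewhere, with the following local forms:

- In $\Omega$ near $\partial\Omega$, $h=\frac23f^{3/2}$, where $f$ is smooth and vanishes transversally along $\partial\Omega$.
- Near $v_i$, $h=|x-v_i|$.

The front $\{z=\pm h(x),\ x\in\Omega\}$ lifts to a closed embedded Legendrian surface $L$ of genus $g$. Near the cusp edges,
$$L=\{(x,\,-w\,df,\,-\tfrac23w^3): w^2=f(x)\}.\tag{1}$$
Over a neighbourhood of a cone point, which we always translate to $x=0$,
$$L=\{(re,\,e,\,r): e\in S^1,\ |r|\text{ small}\}.\tag{2}$$

In [DR, §4], the standard sphere, standard torus and knotted torus are the cases of a disc, an annulus, and a disc with one cone point. Connected sum along cusp edges joins the domains by bands. So $L_{g,k}$ has the form above. (If its sheets are drawn as $m\pm h$, subtracting the smooth function $m$ is a Legendrian isotopy.)

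Reeb chords are the critical points of $h$ in $U$, and have length $2h$. The Maslov class vanishes, and the degree of a nondegenerate chord is its Morse index, by the front formula of [EES1]. The representative with $g+1$ chords has one maximum and $g$ saddles. Our arguments apply to every choice of $h$.

## 3. Proof of (a)

### Background

Let $K$ be a field. A *sheaf* means an object of the bounded derived category of sheaves of $K$-vector spaces. For a local system $\rho$ on a locally closed set $W$, write $\rho_W$ for its extension by zero. We use these properties of the microsupport $SS$ from [KS].

- **(S1)** If $\varphi(m)=0$ and $d\varphi(m)\notin SS(F)$, then $F_m\cong\varinjlim_{B\ni m}R\Gamma(B\cap\{\varphi<0\};F)$ by restriction. (§5.1)
- **(S2)** Where $SS(F)$ lies in the zero section, $F$ is locally constant. Where it consists of multiples of $dt$, for a coordinate function $t$, $F$ is locally pulled back by $t$. (5.4.5)
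- **(S3)** If no nonzero conormal of a submanifold $Y$ lies in $SS(F)$, then every covector of $SS(F|_Y)$ is the restriction of one in $SS(F)$. (5.4.13)
- **(S4)** If $\pi$ is proper and $\xi\in SS(R\pi_*G)$, then $\pi^*\xi\in SS(G)$ at some point of the fibre. (5.4.4)
- **(S5)** If $0$ is a regular value of $\varphi$, the nonzero covectors in the microsupport of $K_{\{\varphi\ge0\}}$ or $K_{\{\varphi<0\}}$ are the positive multiples of $d\varphi$ along $\varphi=0$. For the constant sheaf on $\{x_1>0,\ -x_1^{3/2}\le z<x_1^{3/2}\}$, they are the upward conormals of the cusp. (5.3.3, 5.3.4)

Let $L\subset J^1\mathbb R^2$ be a closed connected Legendrian. An *$L$-sheaf* is a compactly supported sheaf on $\mathbb R^3_{x,z}$ whose microsupport, away from the zero section, lies in
$$\widehat L=\{\tau(dz-y\cdot dx)\text{ at }(x,z):\ (x,y,z)\in L,\ \tau>0\}.$$
Take a point $m$ near which the front is a single smooth sheet $z=u(x)$. The sheaf $F$ is *simple* if $(R\Gamma_{\{z\ge u\}}F)_m$ has one-dimensional total cohomology. This does not depend on $m$ [KS, §7.5].

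A Legendrian isotopy extends to a compactly supported contact isotopy of $J^1\mathbb R^2\subset S^*\mathbb R^3$. By Guillermou, Kashiwara and Schapira [GKS], it induces an equivalence of the categories of $L$-sheaves, and this equivalence preserves simplicity (see also [STZ]). Hence **the number of isomorphism classes of simple $L$-sheaves, up to shift, is a Legendrian isotopy invariant.**

### The count

Let $L$ be as in §2, and put
$$W=\{-h(x)\le z<h(x)\}\cong U\times[0,1).$$

**Proposition 1.** *Up to shift, the simple $L$-sheaves are exactly the sheaves $\rho_W$, where $\rho$ is a rank one local system with monodromy different from $1$ around each $v_i$.*

*Proof.* Let $F$ be an $L$-sheaf and $G$ its restriction to a vertical line $\{x\}\times\mathbb R$. By (S3), the nonzero covectors of $SS(G)$ are positive multiples of $dz$ at $z=\pm h(x)$. So $G$ is locally constant away from these points. By (S1), applied to $-dz$, each stalk of $G$ agrees with the stalks just above it. Since $G$ has compact support, it is constant on $[-h(x),h(x))$ and zero elsewhere.

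Thus $F$ vanishes off $W$. It is locally constant on $W$ by (S2), where along the lower sheet we take $t=z+h(x)$. On that sheet, simplicity says that the stalk of $F$ is one-dimensional. So a simple $L$-sheaf is a shift of some $\rho_W$ of rank one.

It remains to decide when $\rho_W$ is an $L$-sheaf. Away from the vertices of the cones it is locally isomorphic to $K_W$, which has the required microsupport by (S5). Near a vertex, $W=\{-|x|\le z<|x|\}$. Let $\mu$ be the monodromy around this vertex.

*Suppose $\mu=1$.* Then $\rho_W=K_W$ near the vertex. Its stalk there is zero, but it has the nonzero section $1$ on $B\cap\{z<0\}$ for every small ball $B$. By (S1), $dz$ lies in its microsupport. But $|y|=1$ in (2), so $dz\notin\widehat L$.

*Suppose $\mu\ne1$.* Let $\sigma$ be the local system on $S^1$ with monodromy $\mu$, so that $H^*(S^1;\sigma)=0$. Pull it back to
$$Z=\{(x,z,e)\in\mathbb R^3\times S^1: z\ge x\cdot e\},$$
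and let $\pi:\mathbb R^3\times S^1\to\mathbb R^3$ be the projection. The fibre of $Z$ over $(x,z)$ is:

- empty, if $z<-|x|$;
- a closed arc or point centred at $-x/|x|$, if $-|x|\le z<|x|$;
- the whole circle, if $z\ge|x|$.

So $R\pi_*\sigma_Z$ vanishes off $W$, and evaluation at the centre of the arc identifies it with $\rho_W$ near the vertex. By (S4) and (S5), its nonzero covectors are positive multiples of $dz-e\cdot dx$ at points where $z=x\cdot e$ and $x$ is parallel to $e$. By (2), these lie in $\widehat L$. ∎

The loops around the $g-k$ holes and the $k$ cone points form a basis of $H_1(U)$. So over $\mathbb F_q$ the invariant of $L_{g,k}$ is
$$(q-1)^{g-k}(q-2)^k.$$
For $q=3$ this is $2^{g-k}$, which determines $k$. This proves (a).

## 4. Proof of (b)

A *generating family* for $L$ is a function $F:\mathbb R^2\times E\to\mathbb R$ such that $\Sigma=\{\partial_wF=0\}$ is cut out transversally and $(x,w)\mapsto(x,\partial_xF,F)$ maps $\Sigma$ onto $L$. This map is then a local diffeomorphism. As in [DR], either $E$ is closed, or $E=\mathbb R^n$ and each $F_x=F(x,\cdot)$ is a nonzero linear function outside a compact set.

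Existence of a generating family is invariant under Legendrian isotopy [C1, ST], so we may use the surfaces of §2.

**Suppose $k>0$**, and let $F$ be a generating family. For $x\notin\Omega$ the function $F_x$ has no critical points, so $E$ is not closed.

Consider $F_0$, the function over a cone point. Its critical set is compact. By (2), it is a nonempty union of circles, all at level $0$. The kernel of the Hessian of $F_0$ is the kernel of $dx$ on $T\Sigma$. This kernel is one-dimensional, because $d(re)=e\,dr$ at $r=0$. So $F_0$ is Morse–Bott, and for every $T>0$,
$$H_*(\{F_0\le T\},\{F_0\le-T\};\mathbb F_2)$$
is a nonzero sum of shifted copies of $H_*(S^1;\mathbb F_2)$. But for large $T$ both sublevel sets are half-spaces, so this group vanishes. This is a contradiction.

**Suppose $k=0$.** Write $h=\frac23f^{3/2}$ on all of $\Omega$, with $f:\mathbb R^2\to\mathbb R$ smooth, bounded, and negative off $\Omega$. By (1), $w^3/3-f(x)w$ generates $L$.

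To make it linear at infinity, choose $R^2>\max f$. Take a compactly supported cutoff $\chi(w)$, equal to $1$ on $[-R,R]$, with $w\chi'\le0$. Put
$$F=\chi\,(w^3/3-fw)+(1-\chi)Aw.$$
For large $A$ and $|w|\ge R$,
$$\partial_wF=\chi\,(w^2-f)+(1-\chi)A+w\chi'\,(w^2/3-f-A)>0.$$
So $F$ still generates $L$. Since $\partial_wF>0$ off $\Omega$, we may also interpolate to $Aw$ for large $|x|$. This proves (b).

## 5. Proof of (c)

### Background

Write $\bar L\subset T^*\mathbb R^2$ for the Lagrangian projection. The DGA $\mathcal A(L)$ is freely generated over $\mathbb F_2$ by the Reeb chords. The differential $\partial a$ counts rigid $J$-holomorphic discs on $\bar L$ with a positive corner at $a$ and negative corners $b_1,\dots,b_j$. Such a disc has area
$$\ell(a)-\textstyle\sum_i\ell(b_i)>0,\tag{3}$$
where $\ell$ denotes length. Here $J$ is a generic compatible almost complex structure. Near the double points, $J$ is integrable and $\bar L$ is real analytic. We use two facts.

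**Invariance.** The stable tame isomorphism class of $\mathcal A(L)$ is independent of $J$ and invariant under Legendrian isotopy, also for links [EES2, Theorem 1.1]. Hence the existence of an augmentation, and the set of linearised homologies over all augmentations, are invariants [C2].

**Monotonicity** [Si, §4]. Let $N'\Subset N$ be bounded open sets, and suppose the Lagrangian is embedded near the shell $\overline N\setminus N'$. Then a holomorphic disc that meets $N'$ and leaves $N$ has area at least some $\hbar>0$. This bound depends only on $J$ and the Lagrangian near the shell, and is uniform under small smooth perturbations of them.

As usual, a compact, regular, zero-dimensional moduli space may be counted before $J$ is perturbed to be generic.

### A cone excludes augmentations

**Proposition 2.** *If $k>0$, then $\mathcal A(L)$ has no augmentation over $\mathbb F_2$, graded or not.*

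*Proof.* Let $B$ be a large ball containing $\bar L$. Take a standard Legendrian sphere whose Lagrangian projection contains a flat disc. After a unitary motion and a dilation, it becomes a sphere $S$ with $\bar S\cap B=\{x=0\}\cap B$. Its only chord $s$ has degree $2$, so $\partial s=0$. Raise $S$ so far above $L$ that chords between $L$ and $S$ are longer than all other chords.

By (2), $\bar L\cap\bar S$ is the circle $\{x=0,\ |y|=1\}$. Define symplectic coordinates $(r,t;p,\theta)$ near it by
$$y=t(\cos\theta,\sin\theta),\qquad x\cdot dy=r\,dt+p\,d\theta.$$
In a small neighbourhood $N$ of the circle,
$$\bar L=\{t=1\}\times\{p=0\},\qquad \bar S=\{r=0\}\times\{p=0\}.$$
Choose $J$ so that $r+it$ and $p+i\theta$ are holomorphic on $N$.

Now perturb $\bar S\cap B$ to $\{x=\delta\nabla\varphi(y)\}$, where $\delta>0$ is small and $\varphi$ is $\cos\theta$, cut off away from $|y|=1$. In $N$ we then have
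$$\bar S=\{r=0\}\times\{p=-\delta\sin\theta\}.$$
There are exactly two chords $a,b$ between $L$ and $S$, and $\ell(a)-\ell(b)=2\delta$.

A disc with positive corner at $a$ or $b$ must also have a negative corner at $a$ or $b$, since its boundary changes component twice. For small $\delta$, formula (3) shows that $\partial b=0$, and that $\partial a$ counts only strips from $a$ to $b$. These have area $2\delta$, so they stay in $N$ by monotonicity.

Write such a strip as $(u_1,u_2)$, with $u_1=r+i(t-1)$. The function $u_1^2$ has real boundary values and vanishes at the corners, so $u_1=0$. In the $(p,\theta)$-cylinder, the curves $p=0$ and $p=-\delta\sin\theta$ bound two lunes, each of area $2\delta$. The map $u_2$ has nonnegative degree over each lune and degree zero outside them. It is therefore a Riemann map onto one of the lunes.

Conversely, both lunes give strips, with positive corner at $a$ by (3). They are regular, because the linearised operator splits into operators on line bundles of indices $0$ and $1$, which are automatically surjective. Hence
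$$\partial a=2b=0.$$
By (3), neither $a$ nor $b$ occurs in the differential of another chord. So $\mathcal A(L\cup S)$ is $\mathcal A(L)$ with three closed generators $s,a,b$ adjoined.

Translate $S$ in the $x$-direction until $\bar S$ misses $\bar L$. This is a Legendrian isotopy of the link, since $S$ stays above $L$. The DGA becomes $\mathcal A(L)$ with only the closed generator $s$ adjoined.

Suppose $\mathcal A(L)$ has an augmentation, and let $d$ be the largest dimension of its linearised homologies, ignoring gradings. The corresponding maximum for the link is $d+3$ before the translation and $d+1$ after it. This contradicts invariance. ∎

### Without cones there is an augmentation

**Proposition 3.** *If $k=0$, then $\mathcal A(L)$ has a graded augmentation over $\mathbb F_2$.*

*Proof.* Any two surfaces of §2 with no cones and the same genus are Legendrian isotopic. Indeed, an isotopy of the plane makes their domains equal, and we can then interpolate linearly between the functions $f$. So we may choose a convenient model.

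Given a connected simple plane graph $\Gamma$, choose $f$ so that $\{f\ge0\}$ is a union of discs around the vertices, touching at the midpoints of the edges. Arrange that its critical points in this set are quadratic maxima at the vertices and saddles at the midpoints. Near each saddle, let $f=x_1^2-x_2^2$ in Euclidean coordinates. Let $f=-1$ outside a compact set.

For small $\delta>0$, the function $f+\delta$ defines a surface $L_\Gamma$ whose domain is a thickening of $\Gamma$. It has a chord of degree $2$ for each vertex. It has a chord $c$ of degree $1$ and length $\frac43\delta^{3/2}$ for each edge. By degree, $\partial c\in\mathbb F_2$.

Over a fixed small annulus around the saddle, $df\neq0$. So by (1), the Lagrangian there is embedded and depends smoothly on $\delta\ge0$. By monotonicity, for small $\delta$ and $J$ near the standard structure, all discs counted by $\partial c$ stay in a fixed small neighbourhood of the saddle. There the Lagrangian is the same for every edge of every graph. Using the same $J$ in that neighbourhood, we may therefore compute $\partial c$ on the graph with a single edge.

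That graph gives a dumbbell of genus $0$, which is Legendrian isotopic to the standard sphere. So $1$ is not a boundary in its DGA, and $\partial c=0$.

Finally, choose $\Gamma$ with first Betti number $g$, so that $L_\Gamma$ is isotopic to $L_{g,0}$. All its chords have positive degree, and those of degree $1$ are closed. Sending every chord to $0$ is therefore a graded augmentation. ∎

Propositions 2 and 3 prove (c) and complete the proof of the Theorem.
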